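\documentclass[9pt,technote,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mb}[1]{\mathbf{#1}}

\begin{document}
\title{The capacity of wireless channels under colored scattering to within half a nat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For linear arrays of length $L$ in a colored scattering environment of angular spread $|\Omega|$ and correlation width $\Gamma$, Nam, Bai, Lee, and Kang bounded the ergodic capacity at a fixed signal-to-noise ratio (SNR) $\rho$ by $N\ln(1+\rho)+o(N)$, where $N=|\Omega|\min\{L,1/\Gamma\}$. In this paper, the capacity is determined to within half a nat for all array lengths, correlation widths, cluster geometries, and SNRs. We give a formula $\bar C$, a minimum over one scalar variable, such that $\bar C\le C\le\bar C+1/2$. Neither constant can be improved. The result follows from an inequality for general Kronecker-correlated Rayleigh channels: in every dimension, the mean mutual information exceeds its large-system approximation by an amount between $0$ and $1/2$. For large arrays at a fixed SNR, we also find the linear and logarithmic terms of the capacity, with a remainder bounded uniformly in $L$ and $\Gamma$.
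\end{abstract}

\section{Introduction}

The capacity of a multiple-input multiple-output (MIMO) channel with independent and identically distributed (i.i.d.) Rayleigh fading is asymptotically proportional to the number of antennas \cite{Telatar}, and this remains true for a wide class of Kronecker-correlated channels \cite{Chuah}. When the resource is the aperture and not the antenna count, continuous arrays are the appropriate model. Poon, Brodersen, and Tse \cite{Poon05,Poon06} showed that, under uncorrelated (white) scattering of angular spread $|\Omega|$, arrays of length $L$ have about $|\Omega|L$ degrees of freedom. Nam, Bai, Lee, and Kang \cite{Nam} then allowed the scattered fields to be correlated over an angular width $\Gamma$. Their main result \cite[Theorem 4]{Nam} is that, for matching transmit and receive parameters and a fixed signal-to-noise ratio (SNR) $\rho$,
\begin{equation}
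C\le N\ln(1+\rho)+o(N),\qquad N=|\Omega|\min\{L,1/\Gamma\}\to\infty. \label{EQ:Old}
\end{equation}
This bound is one-sided and asymptotic. More recently, Yan, Yang, and Sun \cite{Yan} bounded the capacity that is lost when a continuous aperture is reduced to finitely many modes, which leaves a finite correlated channel to be evaluated.

Finite Kronecker channels have a large literature. For a given input covariance, exact determinantal expressions are known \cite{Shin}. A much simpler large-system approximation was obtained with the replica method by Moustakas, Simon, and Sengupta \cite{MSS}, and it is optimized by waterfilling \cite{MSS,Couillet}. Hachem, Khorunzhiy, Loubaton, Najim, and Pastur \cite[Theorem 1]{Hachem} proved that its error is $O(1/n)$ when the two dimensions grow in proportion to $n$, the SNR is fixed, and the correlation matrices have bounded norms and normalized traces bounded away from zero. For i.i.d.\ fading, finite-size bounds were derived from concentration of measure in \cite{Chen}. We are not aware of an earlier error bound that is uniform in the dimensions, the correlations, and the SNR. A continuous array calls for such a bound, since it has infinitely many subchannels with rapidly decaying gains.

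In this paper, we prove that the error of the large-system approximation always lies in $[0,1/2]$, and we use this to determine the capacity of the colored scattering channel to within half a nat for all values of the parameters. In the setting of (\ref{EQ:Old}), with $M$ clusters, we obtain
\begin{equation}
C=Nc(\rho)+\frac{M}{\pi^2}\left[\kappa_1(\rho)\ln\delta+\kappa_2(\rho)\ln\frac{\Delta}{\delta}\right]+O(1), \label{EQ:New}
\end{equation}
where $\Delta=\min\{L,1/\Gamma\}$, $\delta=\min\{\Delta,1+|L-1/\Gamma|\}$, and the coefficients are explicit. As one would expect, $c(\rho)$ is the capacity per antenna of a large square i.i.d.\ channel \cite{Telatar,Verdu}. It is smaller than $\ln(1+\rho)$, so (\ref{EQ:Old}) is loose by a multiple of $N$. The logarithmic terms describe how saturation sets in around $L=1/\Gamma$.

Section \ref{SEC:Model} recalls the model. Section \ref{SEC:Spectral} divides the channel into subchannels and finds the distribution of their gains. Section \ref{SEC:Cap} proves the inequality for Kronecker channels (Theorem \ref{THM:Kron}), the half-nat characterization of the capacity (Theorem \ref{THM:Main}), and the expansion (\ref{EQ:New}), including the asymmetric case (Theorem \ref{THM:Large}). Section \ref{SEC:Disc} shows that the constants are optimal and treats the high-SNR limit.

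We use the following notation. Capacities are in nats, $\ii$ is the imaginary unit, $x_+=\max\{x,0\}$, and $\sinc x=\sin(\pi x)/(\pi x)$. The superscripts $*$ and $H$ stand for the conjugate and the adjoint. Inner products are conjugate-linear in the first argument. A vector or matrix is \emph{standard Gaussian} if its entries are i.i.d.\ $\mathcal{CN}(0,1)$. Finally, for $x\ge0$,
\begin{equation}
\chi(x)\triangleq\max_{y\ge0}\{\ln(1+xy)-y\}=\begin{cases}0,&x\le1,\\ \ln x-1+1/x,&x>1.\end{cases} \label{EQ:chi}
\end{equation}

\section{Scattering channel and array models}\label{SEC:Model}

We work with the multi-bounce model of \cite{Nam}. The subscript $s\in\{t,r\}$ refers to the transmit or receive side. The array has length $L_s>0$, and the scatterers occupy a set $\Omega_s\subset[-1,1]$ of directional cosines, a union of $M_s$ disjoint compact intervals of positive length. For $|q|\le L_r/2$, the received signal is
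\begin{equation}
y(q)=\int_{-L_t/2}^{L_t/2}H(q,p)x(p)\,dp+z(q),\qquad
H(q,p)=\int_{\Omega_r}\int_{\Omega_t}e^{2\pi\ii\beta q}h(\beta,\alpha)e^{-2\pi\ii\alpha p}\,d\alpha\,d\beta. \label{EQ:Model}
\end{equation}
The noise $z$ is white Gaussian with intensity $\sigma^2$, the input satisfies $E\|x\|^2\le P$, and $\rho=P/\sigma^2>0$. The scattering response $h$ is a centered proper Gaussian field with
\begin{equation}
E\{h(\beta_1,\alpha_1)h^*(\beta_2,\alpha_2)\}=\frac1{\Gamma_r}\sinc\left(\frac{\beta_1-\beta_2}{\Gamma_r}\right)\frac1{\Gamma_t}\sinc\left(\frac{\alpha_1-\alpha_2}{\Gamma_t}\right). \label{EQ:ACF}
\end{equation}
White scattering is included as $\Gamma_s=0$, where the corresponding factor is a Dirac delta and $1/\Gamma_s=\infty$. The receiver knows the operator $\mb H$ with kernel $H(q,p)$, and the transmitter knows its law. The ergodic capacity is
\begin{equation}
C=\sup_{\mb Q\ge0,\ \Tr\mb Q\le\rho}E\ln\det[\mb I+\mb H\mb Q\mb H^H], \label{EQ:Cap}
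\end{equation}
with the Fredholm determinant. We put
\[
\Delta_s=\min\{L_s,1/\Gamma_s\},\qquad N_s=|\Omega_s|\Delta_s,\qquad \delta_s=\min\{\Delta_s,\,1+|L_s-1/\Gamma_s|\}.
\]

\begin{remark}
For $L>1/\Gamma$, the input in \cite{Nam} is taken to be $1/\Gamma$-bandlimited in the angular domain. This amounts to setting $L_t=1/\Gamma$. We do not impose the restriction, and our results cover both choices.
\end{remark}

\section{Spectral decomposition of the channel response}\label{SEC:Spectral}

\subsection{Subchannel decomposition}

We omit the subscript $s$ when only one side is involved. On $L^2(\mathbb R)$, let $\Pi_S$ be multiplication by the indicator of a set $S$. Let $D$ be the projection onto functions whose Fourier transform is supported in $\Omega$, i.e., convolution with
\begin{equation}
k(p)=\int_\Omega e^{2\pi\ii\alpha p}d\alpha=\sum_{\omega\in\partial\Omega}\epsilon_\omega\frac{e^{2\pi\ii\omega p}}{2\pi\ii p}, \label{EQ:k}
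\end{equation}
where $\epsilon_\omega=1$ at right endpoints and $\epsilon_\omega=-1$ at left endpoints. Let $I$ and $J$ be the centered intervals of lengths $L$ and $1/\Gamma$, and define
\[
A=\Pi_ID\Pi_JD\Pi_I .
\]
Denote its nonzero eigenvalues by $\gamma_1\ge\gamma_2\ge\cdots$. They are the squared singular values of $\Pi_ID\Pi_J$. Hence they do not change when $I$ and $J$ are exchanged, and they satisfy $\gamma_i\le1$ and $\sum_i\gamma_i\le N$.

Substituting $\Gamma^{-1}\sinc(\alpha/\Gamma)=\int_Je^{-2\pi\ii\alpha p}dp$ in (\ref{EQ:ACF}) gives $E\{H(q,p)H^*(q',p')\}=A_r(q,q')A_t(p',p)$. A centered proper Gaussian field is determined by its covariance. In the eigenbases of $A_r$ and $A_t$, the channel therefore has the entries
\begin{equation}
H_{ij}=\sqrt{\gamma_{r,i}\gamma_{t,j}}\,G_{ij},\qquad i,j\ge1, \label{EQ:Canon}
\end{equation}
where $\mb G$ is standard Gaussian.

\subsection{Distribution of the subchannel gains}

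For a function $f$ on $[0,1]$ with $f(0)=0$, define
\[
g_k(x)=\frac{f(x^k)-xf(1)}{x(1-x)},\qquad U_k(f)=\int_0^1g_k(x)\,dx,\qquad k=1,2 .
\]
If $J=\mathbb R$, then $A$ is the classical time- and bandlimiting operator, and if $J=I$, it is the square of that operator. In these two cases, the coefficients in the next theorem are those of Landau and Widom \cite{LW}. See \cite{KDL} for very general $f$ with remainder $o(\ln\Delta)$. The reduction to a scale-invariant half-line operator also goes back to \cite{LW}. Here we need the whole transition between the two cases, with a bounded remainder.

\begin{theorem}\label{THM:Trace}
Let $\Delta\ge1$ and $f(0)=0$, and suppose that $g_1\in C^{1,1}[0,1]$, i.e., $g_1$ has a Lipschitz derivative. Then
\[
\sum_if(\gamma_i)=Nf(1)+\frac M{\pi^2}\left[U_1(f)\ln\delta+U_2(f)\ln\frac\Delta\delta\right]+O(1),
\]
where the implied constant depends only on $\Omega$ and on an upper bound for $|f(1)|+\|g_1\|_{C^{1,1}}$.
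\end{theorem}

\begin{IEEEproof}
After exchanging and translating the intervals, we may assume that $L=\Delta$, $I=(0,L)$, and $J=(-d,L+d)$ with $0\le d\le\infty$.

\emph{Step 1: separating the linear term.} Put $K=\Pi_ID\Pi_I$, $B=\Pi_ID\Pi_{I^c}$, and $Z=B\Pi_{J^c}B^H$. Then $\Tr K=N$, $A=K-Z$, and $K-K^2=BB^H$. It follows that $A-A^2=B\Pi_JB^H+KZ+ZA$. Since $f(A)=f(1)A+g_1(A)(A-A^2)$, cyclicity of the trace gives
\begin{equation}
\Tr f(A)=Nf(1)+\Tr(XB),\qquad X=\Pi_JB^Hg_1(A)+\Pi_{J^c}B^H\left[g_1(A)(K+A)-f(1)\right]. \label{EQ:X}
\end{equation}
Note that $\|X\|=O(1)$ and $X\Pi_I=X$. We have $B=B_-+B_+$ with $B_-=\Pi_ID\Pi_{(-\infty,0)}$ and $B_+=\Pi_ID\Pi_{(L,\infty)}$. The reflection $p\mapsto L-p$ exchanges the two parts and replaces $\Omega$ by $-\Omega$, so it suffices to treat $B_-$.

\emph{Step 2: decomposing into scales.} Let $\phi_{\omega,\lambda}$ and $\psi_{\omega,\lambda}$ be the restrictions of $\sqrt{2\lambda}\,e^{2\pi\ii\omega p-\lambda|p|}$ to $p>0$ and to $p<0$. Both are unit vectors. By (\ref{EQ:k}),
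\[
B_-=\int_0^\infty\sum_{\omega\in\partial\Omega}\frac{\epsilon_\omega}{4\pi\ii}\,(\Pi_I\phi_{\omega,\lambda})\,\psi_{\omega,\lambda}^H\,\frac{d\lambda}\lambda .
\]
For $\lambda>1$, the sum has trace norm $O(1/\lambda)$, because $\sum_\omega\epsilon_\omega=0$ and replacing $\omega$ by $0$ changes each vector by $O(1/\lambda)$. For $\lambda<1/L$, it has trace norm $O(\sqrt{\lambda L})$, because $\|\Pi_I\phi_{\omega,\lambda}\|^2\le2\lambda L$. Hence
\begin{equation}
\Tr(XB_-)=\sum_{\omega\in\partial\Omega}\frac{\epsilon_\omega}{4\pi\ii}\int_{1/L}^1\langle\psi_{\omega,\lambda},X\phi_{\omega,\lambda}\rangle\frac{d\lambda}\lambda+O(1). \label{EQ:Scales}
\end{equation}

\emph{Step 3: passing to half-lines.} By modulation and dilation, the inner product in (\ref{EQ:Scales}) equals $\langle\psi,X'\phi\rangle$. Here $\phi=\phi_{0,1}$, $\psi=\psi_{0,1}$, and $X'$ is formed as in (\ref{EQ:X}) from the sets $\lambda I$, $\lambda J$, and $(\Omega-\omega)/\lambda$. Let $X_0,K_0,B_0,A_0$ be formed from
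\[
I_0=(0,\infty),\qquad J_0=\begin{cases}\mathbb R,&\lambda d\ge1,\\ I_0,&\lambda d<1,\end{cases}\qquad\Omega_0=\{\alpha:\epsilon_\omega\alpha<0\}.
\]
Corresponding sets agree on $\{\eta<|x|<1/\eta\}$, where
\[
\eta=\frac\lambda{d_\Omega}+\frac1{\lambda L}+\min\left\{\lambda d,\frac1{\lambda d}\right\}
\]
and $d_\Omega$ is the least distance between points of $\partial\Omega$.

Let $w(x)=|x|^{1/4}+|x|^{-1/4}$ and $\|\varphi\|_w=\|w\varphi\|+\|w\hat\varphi\|$, so that $\|\phi\|_w<\infty$. Two corresponding projections, applied to $\varphi$, give results that differ in $L^2$ by at most $\eta^{1/4}\|\varphi\|_w$. The half-line projections, in either domain, are bounded for $\|\cdot\|_w$, because the Hilbert transform is bounded on $L^2(|x|^{\pm1/2}dx)$ \cite[Ch.~VI]{Garnett}. Consider a product of $n$ projections applied to $\phi$, and replace its factors by their counterparts for $I_0,J_0,\Omega_0$ one at a time, starting from the right. The result changes by at most $c_0^n\eta^{1/4}$ for an absolute constant $c_0$.

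Suppose for the moment that $g_1(A)$ in (\ref{EQ:X}) is replaced by $e^{\ii\tau A}$. The power series and unitarity give
\[
\|(X'-X_0)\phi\|=O\left(\min\{1,e^{c_1|\tau|}\eta^{1/4}\}\right)
\]
with $c_1$ absolute. On $[1/L,1]$, each nonzero term of $\eta$ is a fixed multiple of $e^{-|\ln\lambda-b|}$ for some real $b$. The integral of this bound against $d\lambda/\lambda$ is therefore $O(1+|\tau|)$. Now extend $g_1$ to a compactly supported $C^{1,1}$ function. By the Plancherel and Cauchy--Schwarz relations, $g_1(x)=\int e^{\ii\tau x}\tilde g(\tau)d\tau$ with $\int(1+|\tau|)|\tilde g(\tau)|d\tau=O(1)$. Consequently, replacing the inner product in (\ref{EQ:Scales}) by $\langle\psi,X_0\phi\rangle$ costs $O(1)$ in total.

\emph{Step 4: evaluating the half-line term.} If $\lambda d\ge1$, then $A_0=K_0$ and $X_0=B_0^Hg_1(K_0)$. If $\lambda d<1$, then $A_0=K_0^2$ and $X_0=B_0^Hg_2(K_0)$, since $g_1(x^2)(x+x^2)-f(1)=g_2(x)$. For $p>0$,
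\[
(K_0\varphi)(p)=\frac{\varphi(p)}2+\frac{\epsilon_\omega}{2\pi\ii}\,\mathrm{p.v.}\!\int_0^\infty\frac{\varphi(y)}{p-y}dy,\qquad
(B_0\psi)(p)=\frac{\epsilon_\omega}{2\pi\ii}\int_0^\infty\frac{\phi(y)}{p+y}dy .
\]
Expand in the functions $p^{-1/2+\ii\theta}$ by the unitary Mellin transform. The two integral operators become multiplication by $(1-\epsilon_\omega\tanh\pi\theta)/2$ and by $\epsilon_\omega/(2\ii\cosh\pi\theta)$. The transform of $\phi$ has squared modulus $1/\cosh\pi\theta$. Thus
\[
\frac{\epsilon_\omega}{4\pi\ii}\langle B_0\psi,g_k(K_0)\phi\rangle=\frac1{8\pi}\int_{\mathbb R}g_k\left(\frac{1-\epsilon_\omega\tanh\pi\theta}2\right)\frac{d\theta}{\cosh^2\pi\theta}=\frac{U_k(f)}{4\pi^2}.
\]
The part of $[1/L,1]$ where $\lambda d\ge1$ has $d\lambda/\lambda$-measure $\ln\delta+O(1)$, and the rest has measure $\ln(\Delta/\delta)+O(1)$. Summing over the $2M$ endpoints and the two parts of $B$ proves the theorem.
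\end{IEEEproof}

\section{Capacity bounds for the colored scattering channel}\label{SEC:Cap}

We begin with two lemmas on Gaussian quadratic forms. For a positive definite $n\times n$ matrix $\mb Y$, a standard Gaussian vector $\mb g$, and $z>0$, let $\Theta(\mb Y,z)=\Pr\{\mb g^H\mb Y^{-1}\mb g>z\}$.

\begin{lemma}\label{LEM:Step}
For every $t\ge0$,
\begin{equation}
\Theta(\mb Y,z)-E\,\Theta(\mb Y+t\mb g\mb g^H,z)=-\frac t{1+tz}\,\frac{\partial}{\partial w}\Theta(\mb Y+w\mb I,z)\Big|_{w=0}. \label{EQ:Step}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\mb g'$ be an independent copy of $\mb g$. The $2\times2$ matrix $\mb W=[\mb g',\mb g]^H\mb Y^{-1}[\mb g',\mb g]$ has a unitarily invariant law. Given its eigenvalues $w_1>w_2\ge0$, the entry $W_{11}$ is therefore uniform on $[w_2,w_1]$. By the matrix inversion lemma,
\[
S\triangleq(\mb g')^H(\mb Y+t\mb g\mb g^H)^{-1}\mb g'=\frac{W_{11}+tw_1w_2}{1+t(w_1+w_2-W_{11})}\le W_{11}.
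\]
The left side of (\ref{EQ:Step}) is the probability of $S\le z<W_{11}$, that is, of
\[
z<W_{11}\le z+\frac t{1+tz}(w_1-z)(z-w_2).
\]
This interval is empty unless $w_2<z<w_1$, and in that case it lies in $[w_2,w_1]$. So the probability is $bt/(1+tz)$, where $b$ does not depend on $t$.

To find $b$, divide by $t$ and let $t\to0$. If $\mb x\sim\mathcal{CN}(0,\mb Y^{-1})$, then $\Theta=\Pr\{\|\mb x\|^2>z\}$, and its gradient in $\mb Y$ is $\nabla\Theta=E\{(\mb Y^{-1}-\mb x\mb x^H)1_{\|\mb x\|^2>z}\}$. The norm of this matrix is at most $2\Tr\mb Y^{-1}$, which decreases as $\mb Y$ increases. Dominated convergence gives $b=-E\{\mb g^H(\nabla\Theta)\mb g\}=-\Tr\nabla\Theta$, as claimed.
\end{IEEEproof}

The constant $1/2$ comes from the next lemma. Its proof combines a steepest descent contour with Lindel\"of's principle for harmonic measure.

\begin{lemma}\label{LEM:Half}
Let $a_1,\dots,a_n,u>0$, $v=\sum_i1/(a_i+u)$, and $S_w=\sum_i|g_i|^2/(a_i+w)$, where $\mb g$ is standard Gaussian. Then
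\[
\int_0^\infty E(S_w-v)_+\,dw\le\sum_i\ln\left(1+\frac u{a_i}\right)-uv+\frac12 .
\]
\end{lemma}

\begin{IEEEproof}
We have $\int_0^\infty(ES_w-v)_+dw=\sum_i\ln(1+u/a_i)-uv$. We must therefore show that $\int_0^\infty\mathcal J(w)dw\le1/2$, where $\mathcal J(w)=E(v-S_w)_+$ for $w<u$ and $\mathcal J(w)=E(S_w-v)_+$ for $w>u$. Define
\[
\ell(\zeta)=v(\zeta-u)-\sum_i\ln\frac{a_i+\zeta}{a_i+u}.
\]
On $(0,\infty)$, we have $\ell''>0$ and $\ell(u)=\ell'(u)=0$, so $\ell\ge0$ there. For $\re\zeta=u$, we have $Ee^{(\zeta-w)(v-S_w)}=e^{\ell(\zeta)-\ell(w)}$. The integral $\frac1{2\pi\ii}\int_{\re s=b}e^{sx}s^{-2}ds$ equals $x_+$ if $b>0$ and $(-x)_+$ if $b<0$. Hence, for $w\ne u$,
\begin{equation}
\mathcal J(w)=\frac1{2\pi\ii}\int_{\re\zeta=u}\frac{e^{\ell(\zeta)-\ell(w)}}{(\zeta-w)^2}d\zeta. \label{EQ:Contour}
\end{equation}

We next locate the points of the upper half-plane $\mathbb H$ where $\ell$ is real. For fixed $y>0$, the function
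\[
x\mapsto\im\ell(x+\ii y)=vy-\sum_i\arg(a_i+x+\ii y)
\]
increases strictly from $vy-n\pi$ to $vy$, and it is positive at $x=u$. So these points form a single smooth curve $x(y)+\ii y$, $0<y<n\pi/v$, with $x(y)<u$. The curve leaves the real axis at the nondegenerate critical point $u$, and $x(y)\to-\infty$ as $y\to n\pi/v$. Since $\im\ell'>0$ on $\mathbb H$, the function $\ell$ is strictly monotone along the curve and runs from $0$ to $-\infty$. Let $\zeta_s$ be the point where $\ell(\zeta_s)=-s$.

The integrand in (\ref{EQ:Contour}) is $O(|\zeta|^{-2})$ at infinity in $\re\zeta\le u$. We may thus move the contour to this curve and its conjugate. An integration by parts then gives
\[
\mathcal J(w)=e^{-\ell(w)}\int_0^\infty e^{-s}\frac{\im\zeta_s}{\pi|\zeta_s-w|^2}ds,\qquad\text{and so}\qquad\int_0^\infty\mathcal J(w)dw=\int_0^\infty e^{-s}\mathcal P_1(\zeta_s)ds,
\]
where $\mathcal P_1$ is the Poisson integral of $e^{-\ell(w)}1_{w>0}$.

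We have seen that $\ell$ takes no value in $[0,\infty)$ on $\mathbb H$. Thus it has a holomorphic square root $\sqrt\ell:\mathbb H\to\mathbb H$. Let $\mathcal P_2$ be the Poisson integral of $e^{-x^2}$. Then $\mathcal P_2\circ\sqrt\ell$ is bounded, nonnegative, and harmonic, and it has the boundary value $e^{-\ell(w)}$ at every $w>0$. A bounded harmonic function is the Poisson integral of its boundary values \cite[Ch.~I]{Garnett}, so $\mathcal P_1\le\mathcal P_2\circ\sqrt\ell$. With $s=y^2$, we conclude that
\[
\int_0^\infty\mathcal J(w)dw\le\int_0^\infty e^{-s}\mathcal P_2(\ii\sqrt s)ds=\frac2\pi\int_0^\infty\!\!\int_{\mathbb R}\frac{y^2}{x^2+y^2}e^{-x^2-y^2}dx\,dy=\frac12 .
\]
\end{IEEEproof}

\subsection{Mutual information of finitely many subchannels}

Let $\mb R=\diag(r_1,\dots,r_n)$ and $\mb T=\diag(t_1,\dots,t_m)$ be nonnegative and nonzero, and let $\mb G$ be an $n\times m$ standard Gaussian matrix with columns $\mb g_j$. For $u,v>0$, put
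\[
F=E\ln\det[\mb I+\mb R^{1/2}\mb G\mb T\mb G^H\mb R^{1/2}],\qquad V=\sum_i\ln(1+ur_i)+\sum_j\ln(1+vt_j)-uv .
\]
The large-system approximation of \cite{MSS,Hachem} is the value of $V$ at the solution of
\begin{equation}
v=\sum_i\frac{r_i}{1+ur_i},\qquad u=\sum_j\frac{t_j}{1+vt_j}. \label{EQ:Fixed}
\end{equation}
There is exactly one positive solution. Indeed, the first equation makes $uv$ an increasing function of $u$. The second reads $1=\sum_jt_j/(u+uvt_j)$, and its right side decreases from $\infty$ to $0$.

\begin{theorem}\label{THM:Kron}
If $u,v>0$ satisfy the first equation in (\ref{EQ:Fixed}), then $F\le V+1/2$. If they satisfy both equations, then
\[
V\le F\le V+\frac12 .
\]
\end{theorem}

\begin{IEEEproof}
Zero entries of $\mb R$ and $\mb T$ can be deleted without changing $F$, $V$, or (\ref{EQ:Fixed}). For the remaining entries, we write $a_i=1/r_i$ and $b_j=1/t_j$.

\emph{Upper bound.} Define
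\[
\Lambda(\mb Y)=\ln\det\mb Y+\int_0^\infty\!\!\int_v^\infty\Theta(\mb Y+w\mb I,z)\,dz\,dw\ \ge\ \ln\det\mb Y .
\]
The inner integral is $E(\mb g^H(\mb Y+w\mb I)^{-1}\mb g-v)_+$. By the second moment it is $O(w^{-2})$, so $\Lambda$ is finite. Adding $t\mb g\mb g^H$ to $\mb Y$ increases $\ln\det\mb Y$ by $\ln(1+t\mb g^H\mb Y^{-1}\mb g)$. Applying Lemma \ref{LEM:Step} to $\mb Y+w\mb I$ and integrating over $w$, we get
\[
E\Lambda(\mb Y+t\mb g\mb g^H)-\Lambda(\mb Y)=\int_0^\infty\frac{t\,\Theta(\mb Y,z)}{1+tz}dz-\int_v^\infty\frac{t\,\Theta(\mb Y,z)}{1+tz}dz\le\ln(1+vt).
\]
Start from $\mb R^{-1}$ and add the independent terms $t_j\mb g_j\mb g_j^H$ one at a time. This gives
\[
F\le E\Lambda(\mb R^{-1}+\mb G\mb T\mb G^H)-\ln\det\mb R^{-1}\le\sum_j\ln(1+vt_j)+\int_0^\infty E(S_w-v)_+dw,
\]
and Lemma \ref{LEM:Half} yields $F\le V+1/2$.

\emph{Lower bound.} Let $(u,v)$ solve (\ref{EQ:Fixed}), and regard $F-V$ as a function of $(\mb R,\mb T)$. The Jacobian of (\ref{EQ:Fixed}) with respect to $(u,v)$ is nonsingular, since
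\[
\sum_i\frac{r_i^2}{(1+ur_i)^2}\sum_j\frac{t_j^2}{(1+vt_j)^2}<\frac vu\cdot\frac uv=1 .
\]
So $u$ and $v$ are smooth functions of the entries. Also, $F$ and $|V|$ are at most $2\Tr\mb R\Tr\mb T$. Hence $F-V$ extends continuously by zero to the points where $\mb R=0$ or $\mb T=0$.

Suppose that $F-V$ is negative somewhere. Take a box $0\le r_i,t_j\le\beta$ containing such a point, and minimize $F-V$ over the box. At a minimizer, $\mb R$ and $\mb T$ are nonzero. Delete their zero entries and put
\[
\mb X=(\mb R^{-1}+\mb G\mb T\mb G^H)^{-1},\qquad\tilde{\mb X}=(\mb T^{-1}+\mb G^H\mb R\mb G)^{-1},\qquad\xi=\Tr\mb X,
\]
together with $x_i=EX_{ii}$ and $\tilde x_j=E\tilde X_{jj}$. Since $V$ is stationary in $(u,v)$, we have $\partial(F-V)/\partial a_i=x_i-1/(a_i+u)$, and similarly for $b_j$. Increasing $a_i$ or $b_j$ is always feasible, and so is decreasing $a_i$ when $a_i>1/\beta$. Minimality therefore implies
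\begin{equation}
x_i\ge\frac1{a_i+u}\ \text{ with equality if }a_i>\frac1\beta,\qquad\tilde x_j\ge\frac1{b_j+v}. \label{EQ:KKT}
\end{equation}

We use three identities:
\begin{align}
\sum_ia_iX_{ii}-\sum_jb_j\tilde X_{jj}&=n-m, \label{EQ:I1}\\
(a_l-a_i)E\{X_{ii}X_{ll}\}&=x_i-x_l, \label{EQ:I2}\\
E\{\xi\tilde X_{jj}\}&=1-b_j\tilde x_j. \label{EQ:I3}
\end{align}
For (\ref{EQ:I1}), the two sums are $\Tr(\mb I+\mb M\mb M^H)^{-1}$ and $\Tr(\mb I+\mb M^H\mb M)^{-1}$ with $\mb M=\mb R^{1/2}\mb G\mb T^{1/2}$.

For (\ref{EQ:I2}), every unitary $\mb U$ satisfies $E(\mb U\mb R^{-1}\mb U^H+\mb G\mb T\mb G^H)^{-1}=\mb U(E\mb X)\mb U^H$. Differentiation at $\mb U=\mb I$ gives the commutator identity $-E\{\mb X[\mb Z,\mb R^{-1}]\mb X\}=[\mb Z,E\mb X]$ for skew-Hermitian $\mb Z$, and hence for all $\mb Z$ by complex linearity. Take for $\mb Z$ the matrix unit at $(i,l)$ and read off the $(i,l)$ entry.

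For (\ref{EQ:I3}), the matrix inversion lemma gives $b_j\tilde X_{jj}=1-t_j\mb g_j^H\mb X\mb g_j$. Gaussian integration by parts, used as in \cite{Hachem}, gives $E\{\mb g_j^H\mb X\mb g_j\}=E\{\xi(1-t_j\mb g_j^H\mb X\mb g_j)\}$. Together these prove (\ref{EQ:I3}).

By (\ref{EQ:KKT}) and (\ref{EQ:Fixed}), $E\xi\ge v$. Then (\ref{EQ:I3}) and (\ref{EQ:KKT}) show that
\[
\Cov(\xi,\tilde X_{jj})=1-(b_j+E\xi)\tilde x_j\le0 .
\]
If $a_i<a_l$, then $1/x_l-a_l=u\ge1/x_i-a_i$, and (\ref{EQ:I2}) shows that
\[
\Cov(X_{ii},X_{ll})=\frac{x_ix_l}{a_l-a_i}\left[\left(\frac1{x_l}-a_l\right)-\left(\frac1{x_i}-a_i\right)\right]\ge0 .
\]
For each distinct value $a$ among the $a_i$, let $\xi_a=\sum_{i:a_i=a}X_{ii}$. Every $\Cov(\xi_a,\xi_{a'})$ is nonnegative: for $a\ne a'$ by the last display, and for $a=a'$ because it is a variance. By (\ref{EQ:I1}),
\[
0\ge\Cov\Big(\xi,\sum_jb_j\tilde X_{jj}\Big)=\Cov\Big(\xi,\sum_ia_iX_{ii}\Big)=\sum_{a,a'}a\Cov(\xi_{a'},\xi_a)\ge\frac{\Var\xi}\beta .
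\]
But $\xi$ is a nonconstant continuous function of $\mb G$, so $\Var\xi>0$. This contradiction proves $F\ge V$.
\end{IEEEproof}

\subsection{Capacity to within half a nat}

We now optimize the input. Define
\begin{equation}
\Psi(u)=\sum_i\ln(1+u\gamma_{r,i})+\sum_j\chi\left(\frac{\rho\gamma_{t,j}}u\right),\qquad\bar C=\min_{u>0}\Psi(u). \label{EQ:Cbar}
\end{equation}
As a function of $\ln u$, $\Psi$ is differentiable and strictly convex, and it tends to infinity at both ends. Its minimizer is the unique solution of
\begin{equation}
\sum_i\frac{u\gamma_{r,i}}{1+u\gamma_{r,i}}=\sum_j\left(1-\frac u{\rho\gamma_{t,j}}\right)_+\triangleq\mu. \label{EQ:Balance}
\end{equation}
With this $u$, consider the diagonal input covariance of trace $\rho$ given by
\begin{equation}
Q_{jj}=\frac\rho\mu\left(1-\frac u{\rho\gamma_{t,j}}\right)_+ . \label{EQ:Power}
\end{equation}

First keep only the entries $i,j\le n$ of (\ref{EQ:Canon}), and denote the resulting quantities by $\mb H_n$, $C_n$, $\Psi_n$, and $\bar C_n$. By unitary invariance, the rate of an input covariance $\mb Q$ is $F$, where $r_i=\gamma_{r,i}$ and the $t_j$ are the eigenvalues of the matrix $[\sqrt{\gamma_{t,j}\gamma_{t,l}}\,Q_{jl}]$. Take any $u>0$ and define $v$ by the first equation in (\ref{EQ:Fixed}). Hadamard's inequality and (\ref{EQ:chi}) give
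\[
\sum_j\ln(1+vt_j)\le\sum_j\ln(1+v\gamma_{t,j}Q_{jj})\le\sum_j\left[\chi\left(\frac{\rho\gamma_{t,j}}u\right)+\frac{uvQ_{jj}}\rho\right].
\]
Hence $V\le\Psi_n(u)$, and Theorem \ref{THM:Kron} gives $C_n\le\bar C_n+1/2$.

Conversely, use (\ref{EQ:Balance}) and (\ref{EQ:Power}) for the truncated channel, and let $v=\mu/u$. Then $1+vt_j=\max\{1,\rho\gamma_{t,j}/u\}$. Both equations in (\ref{EQ:Fixed}) follow from (\ref{EQ:Balance}), and $V=\bar C_n$. By Theorem \ref{THM:Kron}, this input has rate at least $\bar C_n$.

It remains to let $n\to\infty$. Discarding inputs and outputs cannot increase the capacity, so $C_n\le C$. Since the gains are summable, $\mb H_n\to\mb H$ in mean square in the Hilbert--Schmidt norm. The map $\mb Y\mapsto\ln\det[\mb I+\mb Y]$ is $1$-Lipschitz in trace norm on nonnegative operators. So the rate of each $\mb Q$ converges, and $C_n\to C$. Moreover, $\Psi_n\uparrow\Psi$ locally uniformly, and $\Psi_1$ already tends to infinity at both ends. Hence the minima and the minimizers converge. The inputs just used occupy a bounded number of modes and converge to (\ref{EQ:Power}), whose rate is therefore at least $\bar C$. We have proved our main result.

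\begin{theorem}\label{THM:Main}
For all array lengths $L_t,L_r>0$, correlation widths $\Gamma_t,\Gamma_r\ge0$, cluster sets $\Omega_t,\Omega_r$, and SNRs $\rho>0$, the ergodic capacity of the colored scattering channel satisfies
\[
\bar C\le C\le\bar C+\frac12,
\]
where $\bar C$ is given by (\ref{EQ:Cbar}). The Gaussian input with covariance (\ref{EQ:Power}) achieves at least $\bar C$.
\end{theorem}

The choice $u=\rho$ gives $\Psi(\rho)=\sum_i\ln(1+\rho\gamma_{r,i})$, which is the type of bound that leads to (\ref{EQ:Old}). By (\ref{EQ:Balance}), this choice is never the minimizer.

\subsection{Large arrays}

Fix $\Omega_t$, $\Omega_r$, and $\rho$. Suppose that $\Delta_t,\Delta_r\ge1$ and that $N_r/N_t$ stays in a compact subset of $(0,\infty)$. Write
\[
f_{r,u}(x)=\ln(1+ux),\qquad f_{t,u}(x)=\chi(\rho x/u),
\]
and let $u_0$ be the positive root of
\begin{equation}
N_r\frac{u_0}{1+u_0}=N_t\left(1-\frac{u_0}\rho\right). \label{EQ:u0}
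\end{equation}
For some fixed $y_0>0$, the points $u=u_0e^y$ with $|y|\le y_0$ stay in a compact subset of $(0,\rho)$. For such $u$, the function $f_{t,u}$ is $C^{1,1}$, vanishes near $0$, and is smooth near $1$. Theorem \ref{THM:Trace} thus applies uniformly to $f_{t,u}$ and $f_{r,u}$. It gives
\[
\Psi(u_0e^y)=\Phi_0(y)+\Phi_1(y)+O(1),\qquad|y|\le y_0,
\]
where $\Phi_0=\sum_sN_sf_{s,u}(1)$ and $\Phi_1$ collects the logarithmic terms.

By (\ref{EQ:u0}), $\Phi_0'(0)=0$. Also $\Phi_0''\ge N_ru/(1+u)^2$. The derivatives $\partial f_{s,u}/\partial y$ vanish at $x=0$ and are uniformly Lipschitz in $x$, and $|U_k(f)|$ is at most three times the Lipschitz constant of $f$. So $\Phi_1'=O(\ln(2+N_r))$. For some constants $c_2,c_3>0$, we obtain
\[
\Psi(u_0e^y)-\Psi(u_0)\ge c_2N_ry^2-c_3|y|\ln(2+N_r)-O(1),\qquad|y|\le y_0 .
\]
The right side is bounded below uniformly. For large $N_r$ it is positive at $y=\pm y_0$, and convexity then places the minimizer in $|y|\le y_0$. Hence $\bar C=\Psi(u_0)+O(1)$. For bounded $N_r$ this holds as well, since $0\le\bar C\le\Psi(u_0)=O(1)$. With Theorem \ref{THM:Main}, we arrive at the following expansion.

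\begin{theorem}\label{THM:Large}
Let $\Delta_t,\Delta_r\ge1$ and $1/\vartheta\le N_r/N_t\le\vartheta$, and define $u_0$ by (\ref{EQ:u0}). Then
\[
C=\sum_{s\in\{t,r\}}\left\{N_sf_{s,u_0}(1)+\frac{M_s}{\pi^2}\left[U_1(f_{s,u_0})\ln\delta_s+U_2(f_{s,u_0})\ln\frac{\Delta_s}{\delta_s}\right]\right\}+O(1),
\]
where the implied constant depends only on $\Omega_t$, $\Omega_r$, $\rho$, and $\vartheta$. In particular, if the two sides have the same $L$, $\Gamma$, $|\Omega|$, and $M$, then (\ref{EQ:New}) holds with
\begin{gather*}
u_0=\frac{\sqrt{1+4\rho}-1}2,\qquad c(\rho)=2\ln(1+u_0)-\frac{u_0}{1+u_0},\\
\kappa_k(\rho)=\int_0^1\frac{\ln(1+u_0x^k)+\chi((1+u_0)x^k)-x\,c(\rho)}{x(1-x)}\,dx .
\end{gather*}
\end{theorem}

The number $c(\rho)$ is the minimum of $\ln(1+u)+\chi(\rho/u)$, attained only at $u_0<\rho$. Hence $c(\rho)<\ln(1+\rho)$ at every SNR. For example, the two coefficients are $0.886$ and $1.099$ at $\rho=2$, and $3.887$ and $4.710$ at $\rho=110$.

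Comparing the integrands shows that $\kappa_1>\kappa_2$, so saturation is not complete at $L=1/\Gamma$. Lengthening both arrays from $1/\Gamma$ to $L$ adds
\[
\frac M{\pi^2}(\kappa_1-\kappa_2)\ln\min\left\{\frac1\Gamma,\ 1+L-\frac1\Gamma\right\}+O(1)
\]
to the capacity. Beyond $L=2/\Gamma$, the further gain is bounded independently of $\Gamma$.

\section{Discussion}\label{SEC:Disc}

\subsection{High SNR and optimality of the constants}

Since Theorem \ref{THM:Main} is uniform in the SNR, we can also fix the arrays and vary $\rho$. Both constants then turn out to be optimal for every symmetric geometry.

\begin{corollary}
Fix $L$, $\Gamma$, and $\Omega$, the same on both sides. Then
\[
\lim_{\rho\to0}(C-\bar C)=0,\qquad\limsup_{\rho\to\infty}(C-\bar C)=\frac12,\qquad C\sim\frac{(\ln\rho)^2}{4b\ln\ln\rho}\quad(\rho\to\infty),
\]
where $b=2$ if $\Gamma=0$ and $b=4$ if $\Gamma>0$.
\end{corollary}

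\begin{IEEEproof}
The first limit follows from $0\le\bar C\le C\le\rho N$.

When $\Omega$ is an interval, the eigenvalues $\lambda_i$ of $\Pi_ID\Pi_I$ satisfy $\ln(1/\lambda_i)\sim2i\ln i$ \cite{Widom}. The same holds for our $\Omega$, which contains one interval and is contained in another. If $\Gamma>0$, the singular values of $\Pi_ID\Pi_J$ lie between the corresponding eigenvalues of $\Pi_ID\Pi_I$ and $\Pi_JD\Pi_J$. In both cases, therefore, $x_i\triangleq\ln(1/\gamma_i)\sim b\,i\ln i$. It follows that, as $x\to\infty$,
\[
\nu(x)\triangleq\#\{i:x_i<x\}\sim\frac x{b\ln x},\qquad\varepsilon(x)\triangleq\sum_ie^{-|x-x_i|}\le\nu(2x)+\sum_ie^{-x_i/2}=o(x).
\]
Let $\rho=e^{2x}$, $n=\nu(x)$, and $\Sigma=2\sum_{i\le n}(x-x_i)-n$. Taking $u=e^x$ in (\ref{EQ:Cbar}) gives
\[
\bar C\le\Sigma+2\varepsilon(x).
\]
For a lower bound, use the first $n$ modes on each side with equal powers, and drop $\mb I$ from the determinant. An $n\times n$ standard Gaussian matrix has $E\ln|\det\mb G|^2=\sum_{i\le n}\psi_0(i)=n\psi_0(n+1)-n$, where $\psi_0$ is the digamma function. Thus
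\[
C\ge\Sigma+n\left(\psi_0(n+1)-\ln n\right)=\Sigma+\frac12-o(1).
\]
Since $\int_0^x\varepsilon(y)dy\le2\nu(x)+\varepsilon(x)=o(x)$, we have $\liminf_{x\to\infty}\varepsilon(x)=0$. With Theorem \ref{THM:Main}, this proves the second limit. The same bounds give $C=2\int_0^x\nu(y)dy+o(x)\sim x^2/(b\ln x)$.
\end{IEEEproof}

Thus, for fixed arrays and $\rho\to\infty$, any positive correlation width asymptotically halves the capacity of the white scattering channel.

\subsection{Other scattering models}

The proof of Theorem \ref{THM:Main} uses only the form (\ref{EQ:Canon}) and the summability of the gains. It applies without change to any centered proper Gaussian channel with a separable covariance of finite trace. This includes discrete arrays, planar arrays, and correlation functions other than the sinc function. Single-bounce scattering with several clusters has a nonseparable covariance and is not covered.

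\subsection{Conclusion}

We determined the capacity under multi-bounce colored scattering to within half a nat for all parameters, gave an explicit input that achieves the lower bound, and showed that both constants are optimal. At a fixed SNR, this yields the linear and logarithmic terms of the capacity of large arrays. The linear term saturates at $L=1/\Gamma$, in agreement with \cite{Nam}, while a logarithmic gain remains available until the excess length is comparable to $1/\Gamma$.

\begin{thebibliography}{99}
\bibitem{Telatar} E. Telatar, ``Capacity of multi-antenna Gaussian channels,'' \emph{Eur. Trans. Telecommun.}, vol. 10, pp. 585--595, 1999.
\bibitem{Chuah} C.-N. Chuah, D. Tse, J. Kahn, and R. Valenzuela, ``Capacity scaling in MIMO wireless systems under correlated fading,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, pp. 637--650, 2002.
\bibitem{Poon05} A. Poon, R. Brodersen, and D. Tse, ``Degrees of freedom in multiple-antenna channels: A signal space approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, pp. 523--536, 2005.
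\bibitem{Poon06} A. Poon, D. Tse, and R. Brodersen, ``Impact of scattering on the capacity, diversity, and propagation range of multiple-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, pp. 1087--1100, 2006.
\bibitem{Nam} W. Nam, D. Bai, J. Lee, and I. Kang, ``On the capacity limit of wireless channels under colored scattering,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014. Numbering refers to arXiv:1212.0047.
\bibitem{Yan} H. Yan, H. Yang, and S. Sun, ``Spectral approximation and ergodic-capacity convergence of HMIMO channels under spatial--wavenumber domain mismatch,'' arXiv:2608.26802, 2026.
\bibitem{Shin} H. Shin, M. Z. Win, J. H. Lee, and M. Chiani, ``On the capacity of doubly correlated MIMO channels,'' \emph{IEEE Trans. Wireless Commun.}, vol. 5, 2006.
\bibitem{MSS} A. Moustakas, S. Simon, and A. Sengupta, ``MIMO capacity through correlated channels in the presence of correlated interferers and noise: A (not so) large $N$ analysis,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, pp. 2545--2561, 2003.
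\bibitem{Couillet} R. Couillet, M. Debbah, and J. W. Silverstein, ``A deterministic equivalent for the analysis of correlated MIMO multiple access channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{Hachem} W. Hachem, O. Khorunzhiy, P. Loubaton, J. Najim, and L. Pastur, ``A new approach for mutual information analysis of large dimensional multi-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008; arXiv:cs/0612076.
\bibitem{Chen} Y. Chen, A. J. Goldsmith, and Y. C. Eldar, ``Backing off from infinity: Performance bounds via concentration of spectral measure for random MIMO channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{Verdu} S. Verd\'u and S. Shamai, ``Spectral efficiency of CDMA with random spreading,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, pp. 622--640, 1999.
\bibitem{LW} H. J. Landau and H. Widom, ``Eigenvalue distribution of time and frequency limiting,'' \emph{J. Math. Anal. Appl.}, vol. 77, pp. 469--481, 1980.
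\bibitem{KDL} A. Kulikov and M. Dam Larsen, ``Sharp estimates for eigenvalues of localization operators with applications to area laws,'' arXiv:2603.23832, 2026.
\bibitem{Garnett} J. B. Garnett, \emph{Bounded Analytic Functions}. Academic Press, 1981.
\bibitem{Widom} H. Widom, ``Asymptotic behavior of the eigenvalues of certain integral equations. II,'' \emph{Arch. Rational Mech. Anal.}, vol. 17, pp. 215--229, 1964.
\end{thebibliography}
\end{document}
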